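# Exact percolation diagram of biased idiotypic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the percolation problem for the idiotypic network of Agliari, Asti, Barra and Ferrucci, in which $N$ biased bit-strings of length $L=\gamma\log N$ are linked when they are sufficiently complementary. We find five explicit thresholds. Below the percolation threshold the largest component has $N^{\beta+o(1)}$ nodes, and we determine $\beta$. The exponent jumps at a point where stars give way to a connected core of rare strings. The giant component appears later, along a Gaussian profile of width $(\log N)^{-1/2}$, so the mild transition seen in simulations becomes a step in the thermodynamic limit. We also obtain the exponent of the link probability, the spacing of the degree fringes and the criterion for connectivity.

## I. Introduction

Jerne proposed that antibodies recognize one another, so that the B-cell repertoire forms a network [1]. The sizes of its components limit how far a perturbation can spread. Percolation has therefore been a central question for bit-string models of the repertoire [2,3].

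Agliari, Asti, Barra and Ferrucci [4] introduced a bias in the bits and interpreted its growth as ageing. They found fringes in the degree distribution, derived scaling laws in a mean-field approximation, and observed numerically that the giant component fades gradually. They did not locate the transition or determine the component sizes below it. We know of no later work that does.

Here we do both, with proofs, and find that the sparse regime contains several phases. As the repertoire grows, the network has in turn no links, bounded components, large stars, a sublinear core and a giant component. The main result, Theorem 1, gives the exponent of the largest component in all these phases and shows that it is discontinuous at the birth of the core.

After a short account of related work (Sec. II), we define the model and its thresholds (Sec. III). We then study degrees, connections between fringes and chains of links (Sec. IV). These results yield the percolation diagram (Sec. V). Open points are collected in Sec. VI.

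## II. A glance at related random graphs

The closest rigorous work is that of Kim and Leskovec on multiplicative attribute graphs [5], whose nodes also carry biased strings of logarithmic length. They showed that a giant component is governed by the degree of the median node, connectivity by that of the least favoured node, and that the degrees have a log-normal tail. Our criteria for a giant component and for connectivity have the same form. In their model, however, links are independent given the strings and every pair can be linked. Here the strings determine the links, so their cut estimates do not apply. They give neither the sublinear exponent nor the transition profile.

In subcritical power-law graphs the largest component can be of the order of the largest degree [6]. A passage from stars to a "tiny giant" built on hubs is known for bond percolation on scale-free graphs [7,8]. We find these phenomena in a graph with no independent randomness on its links. Large-deviation thresholds for high-dimensional Boolean models were obtained in [9], and connectivity of spherical geometric graphs, whose nodes are all statistically alike, in [10].

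Our tools are the method of types [11], the path-averaging bound for edge-transitive graphs [12] and the exchange argument for Monge arrays [13]. Revealing sampled nodes in stages to prove connectivity also appears in [10,14].

## III. The model

### A. Strings and links

Each of $N$ nodes carries $L$ independent bits, equal to 1 with probability $(1+a)/2$. Two nodes at Hamming distance $\chi$ are linked when $\alpha\chi-(L-\chi)>0$. We exchange the symbols if necessary, so that 1 is the rarer one, and put
$$p=\frac{1-|a|}{2},\qquad q=1-p,\qquad \theta=\frac1{1+\alpha},\qquad \kappa=\frac{\log N}{L}=\frac1\gamma .$$
A link then means $\chi>\theta L$. We assume throughout that
$$0<p<\tfrac12,\qquad 2pq<\theta<1 ,$$
so the strings are biased and a typical pair is not linked. Unless stated otherwise, $L\to\infty$ and $\kappa$ tends to a positive limit, also written $\kappa$. "Whp" means with probability tending to one. The number of nodes in the largest component is $S$.

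The *mode* of a string is its fraction $x$ of ones. The *pair law* $\pi=(\pi_{ij})$ of two strings is the empirical law of their bit pairs. We call it *linking* if $\pi_{01}+\pi_{10}>\theta$. Write $x,y$ for its marginals, $I(\pi)$ for its mutual information, and
$$D(x)=x\log\frac xp+(1-x)\log\frac{1-x}{q}.$$
We use the standard estimates [11]
$$(L+1)^{-1}\le e^{LD(x)}\,P(\text{mode }x)\le1, \tag{1}$$
$$(L+1)^{-2}\le e^{L[D(y)+I(\pi)]}\,P\big((u,v)\text{ has pair law }\pi\mid u\big)\le1, \tag{2}$$
where $u$ has mode $x$. Hence independent uniform strings of modes $x$ and $y$ have pair law $\pi$ with a probability $\omega_\pi$ satisfying
$$(L+1)^{-2}\le e^{LI(\pi)}\omega_\pi\le L+1. \tag{3}$$

### B. Rate functions

Call a law on $\{0,1\}^2$ *admissible* if $\pi_{01}+\pi_{10}\ge\theta$. Let $M(x,y)$ be the least value of $I(\pi)$ over admissible laws with marginals $x,y$, and $+\infty$ if there is none. Define
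$$K(x,y)=D(y)+M(x,y),\qquad \varphi(x)=\min_yK(x,y),$$
$$F(x)=D(x)+\varphi(x),\qquad V(x)=K(x,x).$$
Thus $K(x,y)$ is the exponential cost of a step from mode $x$ to mode $y$.

With $\mu_1=p$ and $\mu_0=q$, we have $D(y)+I(\pi)=\sum\pi_{ij}\log[\pi_{ij}/(\pi_{i\cdot}\mu_j)]$. This is convex in $\pi$ by the log-sum inequality. So $K$, $\varphi$ and $V$ are convex, and $F$ is strictly convex. Lagrange duality gives
$$\varphi(x)=\max_{t\ge0}\big\{\theta t-x\log(p+qe^t)-(1-x)\log(q+pe^t)\big\}. \tag{4}$$
The maximizer $t(x)$ is finite and continuous. The unique optimal law $\pi^x$ has conditional probabilities proportional to $\mu_je^{t(x)[i\ne j]}$, and we denote its second marginal by $y(x)\in(0,1)$. By (4), $\varphi$ is nonincreasing, and strictly decreasing where it is positive. Also $\varphi(p)>0$ and $\varphi(0)=D(\theta)$.

The value $F(x)$ is the least relative entropy with respect to $\mu\otimes\mu$ of an admissible law with first marginal $x$. The overall minimizer is the symmetric law $\pi^*\propto\mu_i\mu_je^{t[i\neq j]}$ with $t>0$ and $\pi^*_{01}=\theta/2$. So $F$ is smallest at
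$$x_*=\frac\theta2+\frac{(1-\theta)p^2}{p^2+q^2}\in(p,\tfrac12),\qquad F(x_*)=\theta\log\frac{\theta}{2pq}+(1-\theta)\log\frac{1-\theta}{1-2pq},$$
and $\varphi(x_*)=V(x_*)$. Moreover,
$$F(y(x))<F(x)\qquad\text{for }x\ne x_*. \tag{5}$$
Indeed, the transpose of $\pi^x$ competes for $F(y(x))$, which gives the weak inequality. In case of equality, $\pi^x$ has both forms $f_i\mu_je^{t[i\ne j]}$ and $\mu_ig_je^{t'[i\ne j]}$, with positive entries. The cross ratio gives $t=t'$, and then $\pi^x=\pi^*$. It follows from (5) that $y(x)>x$ for $x<x_*$, and $y(x)<x$ for $x>x_*$.

The function $M$ is finite exactly on the strip $\theta\le x+y\le2-\theta$, and is continuous there. It vanishes when $x+y-2xy\ge\theta$. We call the other points of the strip *active*. There the optimal law is
$$\pi_{10}=\tfrac{\theta+x-y}2,\quad \pi_{01}=\tfrac{\theta-x+y}2,\quad \pi_{11}=\tfrac{x+y-\theta}2,\quad \pi_{00}=\tfrac{2-\theta-x-y}2, \tag{6}$$
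and $\pi_{00}\pi_{11}<\pi_{01}\pi_{10}$. At interior active points,
$$\partial_xM=\frac12\log\frac{\pi_{10}\pi_{11}}{\pi_{01}\pi_{00}}-\log\frac{x}{1-x}. \tag{7}$$

### C. Thresholds

On the active part of the diagonal, (7) gives
$$V'(x)=\log\frac{q(1-x)(x-\theta/2)}{p\,x\,(1-x-\theta/2)} .$$
The point $(x_*,x_*)$ is active, and $V'(x_*)=-D'(x_*)<0$. Move to the right until $x=1/2$ or $2x(1-x)=\theta$. At that point $V'$ equals $\log(q/p)$ or $D'(x)$, and both are positive. So $V$ has its minimum at an active point $x_c\in(x_*,1/2)$, which solves
$$q(1-x_c)(x_c-\theta/2)=p\,x_c(1-x_c-\theta/2).$$

For $\zeta\in[x_*,x_c]$ put $\ell(\zeta)=-\partial_xM(\zeta,\zeta)=[D'(\zeta)-V'(\zeta)]/2>0$. The convex function $K$ lies above its tangent plane at $(\zeta,\zeta)$, so
$$K(x,y)\ge V(\zeta)+\ell(\zeta)(y-x)+V'(\zeta)(y-\zeta)\qquad\text{for all }x,y. \tag{8}$$

Let $x_2$ be the unique solution of $D=\varphi$ in $(p,1)$. It exceeds $x_*$ because $\varphi(x_*)=V(x_*)>D(x_*)$. The five thresholds are
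$$\kappa_1=\tfrac12F(x_*),\quad \kappa_2=D(x_2),\quad \kappa_3=V(x_c),\quad \kappa_4=\varphi(x_*),\quad \kappa_5=\varphi(p).$$
They satisfy
$$\kappa_1<\kappa_2<\kappa_3<\kappa_4<2\kappa_1<\kappa_5<D(\theta). \tag{9}$$
The first inequality is $F(x_*)<F(x_2)$. For the second, note that $D(x_c)<\kappa_3$ and $\varphi(x_c)\le\kappa_3$. Use the former if $x_2\le x_c$ and the latter if $x_2>x_c$. The others are $V(x_c)<V(x_*)<F(x_*)<F(p)=\varphi(p)<\varphi(0)$.

## IV. Global topology

### A. Scaling in the thermodynamic limit

We round modes to multiples of $1/L$ without comment. An admissible law can be turned into a linking pair law by changing its entries by $O(1/L)$: round the two counts of differing bits up, and add one if needed. A symmetric law with positive entries can be rounded symmetrically. All our entropies are uniformly continuous, so rounding changes exponents by $o(1)$.

Let $\psi(x)$ be the probability that a string of mode $x$ is linked to a random string. Equation (2), applied to a rounding of $\pi^x$, and the Chernoff bound give
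$$e^{-L\varphi(x)-o(L)}\le\psi(x)\le e^{-L\varphi(x)} \tag{10}$$
uniformly in $x$. The lower bound counts only neighbours in one mode $y(x)+O(1/L)$.

Averaging with (1), the link probability is $N^{-2\gamma\kappa_1+o(1)}$. The mean-field approximation of [4] fixes both modes at $p$. This replaces $2\kappa_1$ by $M(p,p)\ge\kappa_5>2\kappa_1$, and so underestimates the link probability by a power of $N$.

### B. Multimodal degree distribution

Put $\tau=t(p)>0$ and
$$R=\frac{p+qe^\tau}{q+pe^\tau}>1 .$$

**Proposition 1.** *Let $\kappa>\kappa_5$. Whp every node with $|x-p|\le L^{-1/3}$ has degree $(1+o(1))N\psi(x)$. Uniformly in this range, $\psi(x+1/L)/\psi(x)\to R$.*

These nodes are a fraction $1-o(1)$ of the network. The fringes are thus separated and form a geometric progression of ratio $R$.

*Proof.* Given its string, a node has a binomial degree, whose mean is exponentially large by (10). Chernoff's bound and a union bound give the first claim.

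For the second, take two strings that differ in one position. Let $Y$ be their common distance from a random string on the other positions, and let $m$ be the least integer above $\theta L$. Put $\rho=P(Y\ge m-1)/P(Y\ge m)$. The ratio in question is $(q\rho+p)/(p\rho+q)$.

Tilt $Y$ exponentially so that its mean is $m$. The tilt tends to $\tau$ and the variance $v$ is of order $L$. By the local limit theorem for sums of independent Bernoulli variables, the tilted probability of $m+j$ is $(1+o(1))(2\pi v)^{-1/2}$ for fixed $j$, and $O(v^{-1/2})$ uniformly in $j$. Hence $\rho\to\sum_{j\ge-1}e^{-\tau j}/\sum_{j\ge0}e^{-\tau j}=e^\tau$. ∎

### C. Connections between modes

Large degrees alone do not imply connectivity in a geometric graph. The next lemma shows that here they suffice, provided they are large in both directions.

**Lemma 2.** *Whp the following holds for every linking pair law $\pi$ with four positive entries and marginals $x,y$. If*
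$$\kappa-I(\pi)-\max\{D(x),D(y)\}\ge\frac{8\log L}{L}, \tag{11}$$
*then both modes contain nodes, and all their nodes lie in one component.*

*Proof.* Let $\Omega$ be the set of all strings of mode $x$ or $y$, and let $\nu$ be the average of the uniform laws on the two modes. Form an auxiliary graph on $\Omega$, with edge set $E$, by joining the pairs whose pair law is $\pi$. Every neighbourhood $\Gamma(u)$ has the same measure $\omega$, equal to $\omega_\pi/2$ if $x\ne y$ and to $\omega_\pi$ if $x=y$.

*Expansion.* Suppose that $u,u'$ have mode $x$ and differ by a transposition of positions $i,j$. Since $\pi_{10},\pi_{00}>0$, some neighbour of $u$ vanishes at both $i$ and $j$. It is also a neighbour of $u'$. The auxiliary graph therefore has diameter at most $L+2$.

Choose two independent points from $\nu$ and a uniform shortest path between them. Permutations of positions act transitively on $E$, so each edge is used with probability at most $(L+2)/|E|$. If $\nu(A)=r$, the path crosses the boundary of $A$ with probability at least $2r(1-r)$. That boundary thus contains a fraction at least $2r(1-r)/(L+2)$ of $E$. All edges $uv$ have the same mass $\nu(u)\nu(v)$, and these masses sum to $\omega/2$. Hence
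$$\sum_{u\in A}\nu(u)\,\nu(\Gamma(u)\setminus A)\ge\frac{\omega\,r(1-r)}{L+2}. \tag{12}$$

*Growth.* Let $U_0,\dots,U_n$ be independent with law $\nu$. Accept $U_0$ and put $A_0=\Gamma(U_0)$. If $U_j\in A_{j-1}$, accept it and put $A_j=A_{j-1}\cup\Gamma(U_j)$. Otherwise put $A_j=A_{j-1}$. The accepted points form a connected set.

Let $r_j=\nu(A_j)$ and $Z_j=1/r_j-1$. Since $r_j\le r_{j-1}+\omega\le2r_{j-1}$,
$$Z_{j-1}-Z_j\ge\frac{r_j-r_{j-1}}{2r_{j-1}^2}.$$
By (12), the conditional mean of the right side is at least $\omega Z_{j-1}/(2L+4)$. So $\mathbb EZ_n\le\omega^{-1}e^{-n\omega/(2L+4)}$. Every atom of $\nu$ is at least $2^{-L-1}$. The same bound holds for $\omega$, and for $Z_n$ unless $A_n=\Omega$. Markov's inequality gives
$$P(A_n\ne\Omega)\le4^{L+1}e^{-n\omega/(2L+4)}. \tag{13}$$

*Application.* Take $n=\lfloor Ne^{-L\max\{D(x),D(y)\}}/(4L+4)\rfloor$. By (1), (11) and Chernoff's bound, both modes contain more than $n$ nodes, except with superpolynomially small probability. Given the modes of all nodes, their strings are independent and uniform in those modes. We can therefore produce $U_0,\dots,U_n$ by tossing a fair coin to select a mode and taking its next unused node.

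By (3) and (11), $n\omega\ge L^4$ for large $L$. If $A_n=\Omega$, every node of either mode is linked to the connected set of accepted nodes. A union bound in (13) over at most $(L+1)^3$ pair laws completes the proof. ∎

### D. Chains of links

For upper bounds we must show that long chains reach no more nodes, at exponential order, than single links. This rests on an exchange inequality.

**Lemma 3.** *If $0\le x'\le x\le\theta$ and $0\le y'\le y\le\theta$, then*
$$K(x,y)+K(x',y')\ge K(x,y')+K(x',y).$$

*Proof.* The terms in $D$ cancel, so we may replace $K$ by $M$. We may assume that the left side is finite and that the rectangle $[x',x]\times[y',y]$ is nondegenerate. It then lies in the strip.

Expression (7) vanishes on the curve $x+y-2xy=\theta$, so $\partial_xM$ is continuous inside the rectangle. It suffices to show that at active points
$$4\,\partial_y\partial_xM=\frac1{\pi_{11}}+\frac1{\pi_{00}}-\frac1b-\frac1c\ge0,\qquad b=\pi_{01},\ c=\pi_{10}.$$
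Both marginals are at most $\theta=b+c$, so $\pi_{11}\le\min\{b,c\}$. If $\pi_{00}\le\max\{b,c\}$, the claim follows at once. Otherwise we use $\pi_{00}\pi_{11}<bc$, which shows that the expression exceeds
$$\frac{\pi_{00}}{bc}+\frac1{\pi_{00}}-\frac1b-\frac1c=\frac{(\pi_{00}-b)(\pi_{00}-c)}{bc\,\pi_{00}}>0 .$$
Integrating over the rectangle proves the lemma. ∎

**Lemma 4.** *Let $z\le\theta$ and $\ell>0$, and suppose that*
$$K(x,y)\ge w+\ell(y-x)\qquad\text{for all }x,y\in[0,z]. \tag{14}$$
*Then for $k\ge1$, $x_0\in[0,\theta]$ and $x_1,\dots,x_k\in[0,z]$,*
$$\sum_{i=1}^kK(x_{i-1},x_i)\ge(k-1)w+\varphi(\max\{x_0,z\}).$$

*Proof.* Every step starting from some $x_i$ costs at least $\varphi(\max\{x_0,z\})$, because $\varphi$ is nonincreasing. This settles $k=1$, so let $k\ge2$.

If $x_0\le x_{k-1}$, summing (14) shows that the first $k-1$ steps cost at least $(k-1)w$. If $x_1\le x_k$, the same holds for the last $k-1$ steps. In the remaining case, Lemma 3 gives
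$$K(x_0,x_1)+K(x_{k-1},x_k)\ge K(x_0,x_k)+K(x_{k-1},x_1).$$
The chain is thus replaced by the single step $x_0\to x_k$ and the closed chain $x_1\to\dots\to x_{k-1}\to x_1$. The latter costs at least $(k-1)w$ by (14). ∎

By (8), hypothesis (14) holds in two cases:

* **(A)** $w\le\kappa_3$ and $z\le\theta$ is arbitrary. Take $\zeta=x_c$.
* **(B)** $z\in[x_*,x_c]$, $z\le\theta$ and $w=V(z)$. Take $\zeta=z$.

## V. Bias and percolation

### A. Size of the largest component

**Theorem 1.** *The following statements hold whp.*

*(i) If $\kappa<\kappa_1$, there are no links. If $\kappa_1<\kappa<\kappa_2$, then $2\le S\le\kappa_2/(\kappa_2-\kappa)$.*

*(ii) If $\kappa_2\le\kappa\le\kappa_5$ and $\kappa\ne\kappa_3$, then*
$$S=N^{\beta+o(1)},\qquad \beta=2-\frac{F(z)}{\kappa},$$
*where $z=z(\kappa)$ is given by the table.*

| Phase | Range | Equation for $z$ |
|---|---|---|
| stars | $\kappa_2\le\kappa<\kappa_3$ | $D(z)=\kappa,\ z>p$ |
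| core with halo | $\kappa_3<\kappa\le\kappa_4$ | $V(z)=\kappa,\ x_*\le z<x_c$ |
| saturated core | $\kappa_4\le\kappa\le\kappa_5$ | $\varphi(z)=\kappa,\ p\le z\le x_*$ |

*The exponent satisfies $\beta(\kappa_2)=0$ and $\beta(\kappa_5)=1$. It is continuous except at $\kappa_3$, where it has a strictly positive jump.*

The proof shows what each phase looks like. In the first, $S$ has the same exponent as the largest degree. In the second, the nodes of a mode just above $z$ form a connected core, whose neighbours already give the full exponent. In the third, $S$ has the same exponent as the number of all non-isolated nodes.

The claims about $\beta$ follow from the definitions. As $\kappa\uparrow\kappa_3$, $z$ tends to the point $x_+>p$ with $D(x_+)=\kappa_3>D(x_c)$, so $x_+>x_c$. As $\kappa\downarrow\kappa_3$, $z$ tends to $x_c$. Since $F$ increases beyond $x_*$, the jump is
$$\frac{F(x_+)-F(x_c)}{\kappa_3}>0 .$$

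Adding nodes cannot decrease $S$. By continuity it therefore suffices to prove (ii) in the three open intervals.

### B. Upper bounds

*Bounded components.* The expected number of links is $e^{2L(\kappa-\kappa_1)+o(L)}$, which tends to zero for $\kappa<\kappa_1$.

If $\kappa<\kappa_2$, whp no node has mode above $x_2$. All other modes have $\psi\le e^{-L\kappa_2}$ by (10). The expected number of trees on $r$ such nodes is at most $r^{r-2}N(Ne^{-L\kappa_2})^{r-1}$. This tends to zero for any fixed $r>\kappa_2/(\kappa_2-\kappa)$.

*Stars and core with halo.* Let $\kappa$ lie in $(\kappa_2,\kappa_3)$ or $(\kappa_3,\kappa_4)$. Fix $w>\kappa$ in the same interval and put $z=z(w)$. In both cases
$$z>x_*,\qquad D(z)\le w,\qquad \varphi(z)\le w .$$
Hence $z<\theta$ by (9), and Lemma 4 applies through (A) or (B).

Whp the network is an induced subgraph of the network on a Poisson number of nodes with mean $2N$, so we work with the latter. Whp it has no node of mode above $\theta$, since $D(\theta)>\kappa$. Call a node *low* if its mode is at most $z$, and a *hub* if its mode is in $(z,\theta]$. For a random string $v$, define
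$$Tf(u)=2N\,\mathbb E\big[f(v)\,\mathbf 1\{v\text{ is low and linked to }u\}\big].$$
Each step allows at most $(L+1)^2$ pair laws. For $u$ of mode $x\le\theta$ and $k\geq1$, Eq. (2) and Lemma 4 give
$$T^k1(u)\le[2N(L+1)^2]^k\,e^{-L[(k-1)w+\varphi(\max\{x,z\})]}.$$
Since $w>\kappa$, the series $f=\sum_{k\ge0}(2T)^k1$ converges for large $L$, and
$$Tf\le f/2,\qquad 1\le f(u)\le2e^{L[w-\varphi(\max\{x,z\})]}. \tag{15}$$
On low strings, $f\le B:=2e^{L[w-\varphi(z)]}$.

Explore the component of a low node within the low nodes. Each step reveals a Poisson process on a previously unexamined part of a neighbourhood. The component is therefore dominated by the Poisson branching process with mean operator $T$.

Let $s=1/(8B)$, and let $G_n(u)$ be the mean of $e^{sY_n}$, where $Y_n$ is the total population up to generation $n$, started from $u$. Then $G_0=e^s$ and $G_{n+1}=\exp[s+T(G_n-1)]$. We claim that $G_n\le1+4sf$ on low strings. This holds for $n=0$. If it holds for $n$, then (15) and $sf\le1/8$ give
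$$G_{n+1}\le e^{s+2sf}\le e^{3sf}\le1+4sf .$$
So the total population reaches $16B\log N$ with probability at most $\tfrac32N^{-2}$. Summing over nodes by the Mecke formula, whp every component without a hub has fewer than $16B\log N$ nodes.

In the star phase $D(z)=w>\kappa$, so whp there are no hubs. In the other phase, a node in a component with a hub is either a hub, or the end of a self-avoiding path that starts at a hub and then visits only low nodes. By (1) and (15), the expected number of these nodes is at most
$$2N\,\mathbb E\big[f(u)\mathbf 1\{u\text{ is a hub}\}\big]\le4(L+1)\max_{x\ge z}e^{L[2w-F(x)]}=4(L+1)\,e^{L[2w-F(z)]}.$$
Also $w-\varphi(z)\le2w-F(z)$. In both phases, therefore, $S\le e^{L[2w-F(z)]+o(L)}$ whp. Now let $w\downarrow\kappa$.

*Saturated core.* Here $z=z(\kappa)\in(p,x_*)$. By (1) and (10), the expected number of non-isolated nodes of mode $x$ is at most
$$\min\{e^{L[\kappa-D(x)]},\,e^{L[2\kappa-F(x)]}\}.$$
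The first term decreases for $x\ge z$, and the second increases for $x\le z$. They agree at $z$. Summing over modes and applying Markov's inequality gives the bound.

### C. Lower bounds

By (1), a mode with $D(x)<\kappa$ whp contains $e^{L[\kappa-D(x)]+o(L)}$ nodes. We also use the following fact.

**Lemma 5.** *Let $\pi$ be a linking pair law. Take disjoint sets of $n$ and $n'$ nodes, with strings independent and uniform in its two modes. If $n\omega_\pi\to0$ and $nn'\omega_\pi\to\infty$, then whp at least $nn'\omega_\pi/4$ nodes of the second set have a neighbour in the first.*

*Proof.* Let $r$ be the fraction of strings of the second mode that have pair law $\pi$ with some node of the first set. Then $r\le n\omega_\pi$ and $\mathbb Er=1-(1-\omega_\pi)^n=(1-o(1))n\omega_\pi$. Markov's inequality for $n\omega_\pi-r$ gives $r\ge n\omega_\pi/2$ whp. Given the first set, the number of nodes of the second set with such a string is binomial with parameters $n'$ and $r$. ∎

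*First links.* Let $\kappa_1<\kappa<\kappa_2$. Since $D(x_*)<\kappa_1$, mode $x_*$ has exponentially many nodes. Split them into halves and apply Lemma 5 to a symmetric rounding of $\pi^*$. Its hypotheses hold because
$$n\omega_\pi=e^{L(\kappa-\kappa_4)+o(L)},\qquad nn'\omega_\pi=e^{2L(\kappa-\kappa_1)+o(L)}.$$

*Stars.* Take $x\in(x_2,z)$. Whp the first $\lfloor N/2\rfloor$ nodes include one of mode $x$. By (10), it has $e^{L[\kappa-\varphi(x)]+o(L)}$ neighbours among the remaining nodes. As $x\uparrow z$, the exponent tends to $\kappa-\varphi(z)=2\kappa-F(z)$.

*Core with halo.* Take $x\in(z,x_c)$, so that $V(x)<\kappa$. Apply Lemma 2 to a symmetric rounding of (6) at $(x,x)$. It places all nodes of mode $x$ in one component.

Next apply Lemma 5 to a rounding of $\pi^x$, using all nodes of modes $x$ and $y=y(x)<x$. Both modes are populated, since $D(x)\le V(x)$ and $D(y)\le\varphi(x)\le V(x)$. We have
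$$n\omega_\pi=e^{L[\kappa-K(y,x)]+o(L)},\qquad nn'\omega_\pi=e^{L[2\kappa-F(x)]+o(L)}.$$
The second quantity diverges because $F(x)\le2V(x)<2\kappa$. For the first, (8) with $\zeta=x$ gives $K(y,x)\ge V(x)+\ell(x)(x-y)$. As $x\downarrow z$, the right side tends to $\kappa+\ell(z)(z-y(z))>\kappa$. So Lemma 5 applies for $x$ close to $z$, and the component has at least $e^{L[2\kappa-F(x)]+o(L)}$ nodes. Let $x\downarrow z$.

*Saturated core.* Take $x\in(z,x_*)$. Then $y(x)>x>p$, so
$$I(\pi^x)+\max\{D(x),D(y(x))\}=\varphi(x)<\kappa .$$
Lemma 2 places all nodes of mode $x$ in one component. As $x\downarrow z$, their exponent tends to $\kappa-D(z)=2\kappa-F(z)$. This completes the proof of Theorem 1. ∎

### D. Giant component

Let $\Phi$ be the standard normal distribution function, and put $\sigma=\sqrt{pq}\,\log R$. The fringe spacing $R$ also sets the width of the transition.

**Theorem 2.** *Let $N=N(L)$ be any sequence with $\kappa=(\log N)/L$ bounded away from zero. Whp*
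$$\frac SN=\Phi\!\left(\frac{\sqrt L\,(\kappa-\kappa_5)}{\sigma}\right)+O\!\left(\frac{\log L}{\sqrt L}\right).$$
*All but $O(N\log L/\sqrt L)$ of the nodes outside the largest component are isolated.*

*Proof.* Put $\Delta(x)=L[\kappa-\kappa_5+(x-p)\log R]$. Choosing $t=\tau$ in (4) gives
$$\varphi(x)\ge\kappa_5-(x-p)\log R,$$
so $N\psi(x)\le e^{\Delta(x)}$. The expected number of non-isolated nodes with $\Delta(x)\le-\log L$ is at most $N/L$. Whp there are at most $N/\sqrt L$ of them.

Now let $y=y(p)>p$. The point $(p,y)$ is an interior active point, so $K$ is smooth near it. The function $K(\cdot,y)$ lies above the line just displayed and touches it at $p$. Hence
$$K(x,y)=\kappa_5-(x-p)\log R+O((x-p)^2).$$
Put $y'=\lfloor yL\rfloor/L$. For each mode with $|x-p|\le\sqrt{\log L/L}$, take the linking pair law with marginals $x,y'$ and the smallest distance. It is within $O(1/L)$ of (6), so its entries are positive and
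$$L[\kappa-I(\pi)-D(y')]=\Delta(x)+O(\log L).$$
Moreover $D(y')>D(x)$. For a large constant $C$, Lemma 2 therefore joins every such mode with $\Delta(x)\ge C\log L$ to the same mode $y'$. All these nodes lie in one component.

For a random node, $\Delta(x)$ is a sum of independent terms, with mean $L(\kappa-\kappa_5)$ and variance $\sigma^2L$. By the Berry–Esseen theorem, the events $\Delta\ge C\log L$ and $\Delta>-\log L$ both have probability $\Phi(\sqrt L(\kappa-\kappa_5)/\sigma)+O(\log L/\sqrt L)$. By Hoeffding's inequality, the restriction on $|x-p|$ removes probability at most $2L^{-2}$. The empirical fractions are whp within $N^{-1/3}$ of these probabilities. Both claims follow. ∎

The constants in this proof are uniform on compact sets of allowed parameters, so we can also vary the bias. Differentiating (4) at $x=p$ gives, for $a>0$,
$$\frac{d\kappa_5}{da}=\frac12\left[\log R+(e^\tau-1)\left(\frac{q}{q+pe^\tau}-\frac{p}{p+qe^\tau}\right)\right]>0 .$$
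Fix $\alpha$ and $\gamma$, and suppose that $\kappa_5(a_c)=1/\gamma$. Then at $a=a_c+s/\sqrt L$,
$$S/N\to\Phi\big(-s\,\kappa_5'(a_c)/\sigma\big)\quad\text{in probability.}$$
Under ageing, the giant fraction thus falls from 1 to 0 over a range of bias of order $(\log N)^{-1/2}$. This very slow sharpening accounts for the gentle curves reported in [4].

The Erdős–Rényi graph with the same mean degree, used for comparison in [4], percolates at $\kappa=2\kappa_1$. For $2\kappa_1<\kappa<\kappa_5$, the idiotypic network has a mean degree growing as a power of $N$, and yet almost all its nodes are isolated.

As an example, take $\alpha=0.7$ and $a=0.6$, values used in [4]. Then $e^\tau=4$ and $R=17/8$. Evaluating the formulas gives
$$(\kappa_1,\dots,\kappa_5)\approx(0.076,\ 0.080,\ 0.106,\ 0.113,\ 0.195).$$
At $\kappa_3$ the exponent $\beta$ jumps from about $0.385$ to about $0.56$. The choice $\gamma=7$ of [4] lies in the saturated-core phase.

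### E. Disappearance of small components

**Theorem 3.** *Let $x_-=\min\{x\in[0,1]:D(x)\le\kappa\}$. If $\varphi(x_-)>\kappa$, the network whp has isolated nodes. If $\varphi(x_-)<\kappa$, it is whp connected.*

*Proof.* In the first case, choose $x$ slightly above $x_-$ with $D(x)<\kappa<\varphi(x)$. This mode has exponentially many nodes. By (10), only a fraction $o(1)$ of them have a neighbour.

In the second case $\kappa>\kappa_5$. Modes below $x_-$ by a fixed amount are whp empty. So for some $c>0$, whp every node has $\varphi(x)\le\kappa-c$. By the lower bound in (10) and a union bound, whp every node of mode $x$ has a neighbour of mode $y(x)+O(1/L)$.

Fix $\delta>0$. By (5) and compactness, moving to this neighbour lowers $F$ by a fixed amount whenever $|x-x_*|\ge\delta$. Every node is therefore connected to one with $|x-x_*|<\delta$.

For small $\delta$, Lemma 2 joins all these modes to mode $x_*$. Indeed, the roundings of (6) at $(x,x_*)$ are close to $\pi^*$, and $I(\pi^*)+D(x_*)=\kappa_4<\kappa$. ∎

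## VI. Conclusions

We have determined the component structure of the biased idiotypic network from the first link to full connectivity. The gradual decay observed in [4] contains two sharp transitions. The macroscopic one is governed by the degree of a typical string. The other occurs when almost all nodes are already isolated: a core of rare strings breaks up, and the exponent of the largest component drops discontinuously. Between the two, a connected core of polynomial size survives the loss of the giant component.

We have not treated the critical points $\kappa=\kappa_1$, $\kappa=\kappa_3$ and $\varphi(x_-)=\kappa$, the unbiased case, or the coupling strengths. The window at $\kappa_3$ is a natural next problem. Another is a bias that varies along the string, as proposed in [4], since our exchange argument relies on the modes being linearly ordered.
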